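\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\CDS}{CDS}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\zer}{zer}
\newcommand{\Leg}{\mathsf{Leg}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Xcal}{\mathcal X}

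\title{Superlinear lower bounds for decomposable\\ conditional disclosure of secrets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a fully decomposable protocol for conditional disclosure of secrets (CDS), $n$ servers share a secret bit and a random string, and each holds one bit of an input $x$. Each server sends one message to a referee who knows $x$. The referee should learn the secret if $f(x)=1$ and learn nothing about it otherwise. For unrestricted protocols, the known lower bounds on the total message length are only linear in $n$.

We prove the first superlinear lower bound. An explicit predicate, quadratic residuosity of a weighted sum of the input bits, has CDS complexity $\Theta(n\log n)$. The lower bound tolerates inverse-polynomial correctness error, any constant privacy error below one, and an input-independent public message of arbitrary length.

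We also obtain superlinear bounds for every nontrivial pair of constant errors: $\Omega(n\log\log n)$ for almost all predicates and $\Omega(n\log\log\log n)$ for the explicit one.
\end{abstract}

\tableofcontents

\section{Introduction}

Conditional disclosure of secrets, due to Gertner, Ishai, Kushilevitz, and Malkin~\cite{GIKM00}, is one of the simplest tasks in information-theoretic cryptography.

\begin{definition}[Informal]
An input $x$ is divided among servers who share a secret $s$ and a random string. Each server sends one message to a referee, who knows $x$ but not the random string. This is a CDS protocol for a predicate $f$ if it has two properties.
\begin{itemize}
\item \textsc{Correctness.} When $f(x)=1$, the referee can recover $s$.
\item \textsc{Privacy.} When $f(x)=0$, the joint distribution of the messages does not depend on $s$.
\end{itemize}
\end{definition}

CDS underlies constructions of attribute-based encryption~\cite{GKW15} and of secret sharing for general access structures~\cite{LV18}. We study \emph{fully decomposable} protocols, which have one server for each of the $n$ input bits, and we measure their total communication.

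The upper bounds have improved greatly. Liu, Vaikuntanathan, and Wee~\cite{LVW18} achieved $2^{\widetilde O(\sqrt n)}$ for every predicate, and Ball, Podolskii, and Prior~\cite{BPP26} recently achieved $n^{O(\log n)}$. Exponential lower bounds hold for linear and low-degree protocols~\cite{BP18,BOP21}, but little is known for general ones. Gay, Kerenidis, and Wee~\cite{GKW15} proved an $\Omega(\log n)$ bound. Applebaum, Arkis, Raykov, and Vasudevan~\cite{AARV17} raised it to $\Omega(n)$, and Applebaum and Vasudevan~\cite{AV21} obtained linear bounds for natural explicit predicates. Applebaum and Nir~\cite{AN23} highlight the absence of any superlinear bound for CDS. To our knowledge, no bound superlinear in the total input length was known for any number of servers.

Superlinear bounds on total size do hold for two stronger primitives. Decomposable randomized encodings require size $\Omega(n^2/\log n)$ for explicit functions~\cite{BHILM20}, $\Omega(n^2)$ for random functions~\cite{HW26}, and $\Omega(n\log n)$ even for OR~\cite{BCPP26}. Secret sharing can require total share size $\Omega(n^2)$~\cite{Wil26}, improving on~\cite{Csi96}. The first group of results uses the privacy of the input, which CDS does not provide. The second uses nested coalitions, whereas a CDS referee always sees exactly one message from every server.

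\subsection{Our results}

We place no restriction on how messages are computed or decoded, so a protocol is described by the joint distribution of its possible messages. We also allow a public message $W$ that is independent of the input and is not counted in the size. Logarithms are to base two, and $[n]=\{1,\ldots,n\}$.

\begin{definition}[Fully decomposable CDS]\label{def:cds}
A protocol specifies, for each secret $s\in\bin$, a joint distribution $\Pr_s$ of finitely valued random variables $W$ and $(Z_i^b)_{i\in[n],b\in\bin}$. Both $Z_i^0$ and $Z_i^1$ take values in an alphabet $\Mcal_i$. The \emph{view} on input $x\in\bin^n$ is
\[
Z^x=(W,Z_1^{x_1},\ldots,Z_n^{x_n}).
\]
The protocol realizes $f\colon\bin^n\to\bin$ with errors $\delta,\eta\in[0,1]$ if the following hold.
\begin{itemize}
\item \textsc{Correctness.} For every $x\in f^{-1}(1)$, some randomized decoder recovers $s$ from $Z^x$ with probability at least $1-\delta$, for both values of $s$.
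\item \textsc{Privacy.} For every $x\in f^{-1}(0)$, the distributions of $Z^x$ under $\Pr_0$ and $\Pr_1$ have total variation distance at most $\eta$.
\end{itemize}
Its \emph{size} is $\sum_i\log|\Mcal_i|$. We write $\CDS_{\delta,\eta}(f)$ for the least size of such a protocol, and call a protocol \emph{perfect} if $\delta=\eta=0$.
\end{definition}

Lower bounds in this model also apply when the servers have private coins, or when only one of them knows the secret.

\subsubsection{A tight bound for an explicit predicate}

For $n\ge2$, let $p$ be the least prime larger than $n$, so that $p$ is odd and $p\le2n$. Define the \emph{Legendre predicate} by
\[
\Leg_n(x)=0\quad\Longleftrightarrow\quad \sum_{i=1}^n i\cdot x_i\ \text{ is a nonzero square modulo }p.
\]

\begin{theorem}\label{thm:main}
We have $\CDS_{0,0}(\Leg_n)\le n\log(2n)$. Conversely, there is an absolute constant $C$ such that, for all $n\ge2$, $\delta\in[0,1]$, and $\eta\in[0,1)$,
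\[
\CDS_{\delta,\eta}(\Leg_n)\ \ge\ \frac n{40}\log\frac{(1-\eta)^2}{\delta+n^{-1/64}}-Cn.
\]
In particular, $\CDS_{\delta,\eta}(\Leg_n)=\Theta(n\log n)$ whenever $\delta\le n^{-\Omega(1)}$ and $\eta<1$ is constant.
\end{theorem}

This covers perfect protocols and protocols with negligible error.

\subsubsection{Statistical and structural extensions}

\paragraph{Constant error.}
When $\eta+2\delta\ge1$, every predicate has a protocol of size zero: let $W$ reveal $s$ with probability $\eta$, and let the referee guess otherwise. For every other pair of constants, we prove a superlinear bound.

\begin{theorem}\label{thm:constant}
Fix $\delta,\eta\ge0$ with $\eta+2\delta<1$. The following hold for all sufficiently large $n$.
\begin{enumerate}
\item All but a $2^{-n}$ fraction of the predicates $f\colon\bin^n\to\bin$ satisfy $\CDS_{\delta,\eta}(f)\ge\frac1{10}\,n\log\log n$.
\item $\CDS_{\delta,\eta}(\Leg_n)\ge\frac16\,n\log\log\log n$.
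\end{enumerate}
\end{theorem}

\paragraph{Three groups do not suffice.}
The proof of Theorem~\ref{thm:main} selects four groups of servers and examines only the inputs with a single one in each group and zeros elsewhere. With three groups, such inputs never force long messages.

\begin{proposition}\label{prop:three}
Partition $[n]$ into three nonempty groups, and require correctness and privacy only on inputs with exactly one nonzero bit in each group. Then every predicate has a perfect protocol with four-bit messages and no public message.
\end{proposition}

\subsection{Discussions and AI disclosure}

\paragraph{On earlier techniques.}
Applebaum and Vasudevan~\cite{AV21} use collisions between executions with opposite secrets to certify that $f(x)=0$ in two-server CDS. Holmgren and Wu~\cite{HW26}, working with randomized encodings, fix an outcome of the randomness consistent with a transcript, read the unsent messages as local labels, and count labelings of small Hamming neighborhoods. We use both devices. Sampling and rounding appear in the constant-error two-server bound of Hasegawa and Mataraarachchi~\cite{HM26}. Cylinder intersections and the discrepancy of the quadratic character are due to Babai, Nisan, and Szegedy~\cite{BNS92}. The new step is to describe executions relative to a \emph{hybrid} of their transcripts, which removes the cost of the servers whose input is zero.

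\paragraph{On long secrets.}
Applebaum and Arkis~\cite{AA18} show that, for sufficiently long secrets, four bits per server per secret bit suffice for every predicate. An argument whose conclusion scales with the length of the secret, as arguments from information inequalities do, therefore cannot prove Theorem~\ref{thm:main}.

\paragraph{On stronger bounds.}
The superlinear question for two servers remains open. Going beyond $n\log n$ in our setting would have consequences for secret sharing. Take $2n$ parties $(i,b)$, authorize all sets of more than $n$ parties, and authorize the sets $\{(i,x_i)\}_{i\in[n]}$ with $f(x)=1$. The shares of any scheme for this \emph{slice} access structure form a CDS protocol for $f$. An $\omega(n\log n)$ bound would thus give a slice that needs superlogarithmic shares, and we know of no such result. We also do not know whether $\Omega(n\log n)$ holds for constant correctness error.

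\paragraph{AI disclosure.}
The proofs and the text of this paper were produced by an AI system, Claude.

\section{Proof overview}

\paragraph{Sparse inputs.}
In a small protocol, half of the servers have alphabets of some small size $K$. Divide these servers into $d$ groups. For a tuple $J=(j_1,\ldots,j_d)$ with one server from each group, let $e_J$ be the input that is one exactly on $J$. On this input the referee sees the transcript $Z^{0^n}$ with $d$ symbols replaced.

If $f(e_J)=0$, privacy forces executions with opposite secrets to produce the same view. However, the view contains a message from every server. Two independent executions may therefore collide with probability exponentially small in $n$, which gives only a linear bound.

\paragraph{The hybrid transcript.}
Take $d=4$. For every secret $s$ and every possible value $z$ of $Z^{0^n}$, sample one execution consistent with $(s,z)$. If the executions for $(0,z)$ and $(1,z')$ collide on $e_J$, then $z$ and $z'$ agree outside $J$. Let $y$ be the hybrid that follows $z'$ at $j_1,j_2$ and follows $z$ everywhere else. It need not be a possible transcript.

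Now fix $y$, the differences between $z$ and $z'$ in the four positions, and the four replacement messages, and let $J$ vary. The first execution depends only on $(j_1,j_2)$, and the second depends only on $(j_3,j_4)$. Checking the message of one server in one execution involves at most three of the four indices. The colliding tuples $J$ therefore form a cylinder intersection, on which the Legendre predicate is nearly balanced.

There are exponentially many hybrids, so we cannot simply add up their discrepancies. We weight each pair $(z,z')$ by the smaller of its two probabilities. The two probabilities depend on disjoint parts of $J$, and this independence lets us sum over all hybrids with a loss that is only polynomial in $K$. We conclude that $K\ge n^{\Omega(1)}$.

\paragraph{Constant error.}
A collision count determines total variation distance only up to factors polynomial in $K$, which is too coarse when $\delta$ is constant. We instead take $d=K^2$ and let $y$ be uniformly random on $J$. Almost every transcript that agrees with $y$ outside $J$ then also agrees with it in two positions of $J$. As before, each message in the corresponding execution ignores one of the indices. The distance itself can thus be approximated from labels that each ignore an index. M\"obius inversion and the Loomis--Whitney inequality control the sum over $y$.

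\section{Protocols on sparse inputs}\label{sec:setup}

Let $K\ge1$ and $2\le d\le n/2$ be integers. A \emph{$(K,d)$-frame} of a protocol consists of disjoint sets $G_1,\ldots,G_d\subseteq[n]$, each of size $N=\lfloor n/(2d)\rfloor$, such that $|\Mcal_i|\le K$ for all $i$ in their union $I$. If there is no frame, then more than $n/2$ alphabets have at least $K+1$ elements. Hence
\begin{equation}\label{eq:noframe}
\text{a protocol with no $(K,d)$-frame has size greater than }\tfrac n2\log(K+1).
\end{equation}

Fix a protocol for $f$ and a frame. Put $\Xcal=G_1\times\cdots\times G_d$. For $J=(j_1,\ldots,j_d)\in\Xcal$, let $e_J$ be the indicator vector of $\{j_1,\ldots,j_d\}$, and define
\[
g(J)=(-1)^{f(e_J)}.
\]
Unless indicated otherwise, expectations over $J$ are uniform on $\Xcal$.

\paragraph{Transcripts and overlap.}
Identify $\Mcal_i$ with a subset of $\Z_K$ for each $i\in I$. Then $U=Z^{0^n}$ takes values in a finite product set $\Ucal$ whose factor at each $i\in I$ is $\Z_K$. Let $V=(Z_i^1)_{i\in I}$ and $V_J=(V_{j_1},\ldots,V_{j_d})$. For $s\in\bin$ and $z\in\Ucal$, define
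\[
\mu_s(z)=\Pr\nolimits_s[U=z],\qquad \nu_{s,z}=\text{the law of $V$ under $\Pr\nolimits_s$, given $U=z$}.
\]
If $\mu_s(z)=0$, let $\nu_{s,z}$ be any distribution on $\Z_K^I$. We write $\nu^J_{s,z}$ for the corresponding law of $V_J$.

For $y\in\Ucal$ and $\Delta\in\Z_K^d$, let $y+\Delta_J$ be obtained by adding $\Delta_t$ to coordinate $j_t$ of $y$, for every $t\in[d]$. We use two properties of this operation throughout. First, $y+\Delta_J$ does not depend on $j_t$ when $\Delta_t=0$. Second, $y\mapsto y+\Delta_J$ permutes $\Ucal$, so
\begin{equation}\label{eq:mass}
\sum_{y\in\Ucal}\mu_s(y+\Delta_J)=1\qquad\text{for all }s,\Delta,J.
\end{equation}

Write $z\sim_Jz'$ if $z$ and $z'$ agree outside $J$. Each equivalence class has $K^d$ elements, and the view on $e_J$ amounts to the class of $U$ together with $V_J$. Let $\ov(J)$ be one minus the total variation distance between the two distributions of this view. Then
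\begin{equation}\label{eq:overlap}
\ov(J)=K^{-d}\sum_{y\in\Ucal}\ \sum_{v\in\Z_K^d}\ \min_{s\in\bin}\ \sum_{\Delta\in\Z_K^d}\mu_s(y+\Delta_J)\,\nu^J_{s,y+\Delta_J}(v).
\end{equation}
The two error probabilities of any decoder sum to at least $\ov(J)$. Definition~\ref{def:cds} therefore gives
\begin{equation}\label{eq:gap}
\ov(J)\ge1-\eta\ \text{ if }g(J)=1,\qquad \ov(J)\le2\delta\ \text{ if }g(J)=-1.
\end{equation}

\paragraph{Discrepancy.}
A subset of a product of $m\ge2$ finite sets is a \emph{cylinder intersection} if it is defined by a conjunction of conditions, each of which ignores at least one coordinate. For a real function $\phi$ on the product, $\disc(\phi)$ is the maximum of $|\E[\phi\cdot\ind_\Ccal]|$ over cylinder intersections $\Ccal$, under the uniform distribution. We need two standard results.

\begin{lemma}[Cube bound~\cite{BNS92,Raz00}]\label{lem:cube}
For $\phi\colon X_1\times\cdots\times X_m\to[-1,1]$ and independent uniform $a_t^0,a_t^1\in X_t$,
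\[
\disc(\phi)^{2^m}\le\E\prod_{\omega\in\bin^m}\phi(a_1^{\omega_1},\ldots,a_m^{\omega_m}).
\]
\end{lemma}

\begin{lemma}[Weil's bound~{\cite[Theorem 5.41]{LN97}}]\label{lem:weil}
Let $\chi$ be the quadratic character of $\F_p$, with $\chi(0)=0$. If $P\in\F_p[u]$ is monic of degree $r\ge1$ and is not the square of a polynomial, then $|\sum_{u\in\F_p}\chi(P(u))|\le(r-1)\sqrt p$.
\end{lemma}

For $T\subseteq[d]$ with $|T|\ge2$, a \emph{$T$-box} is a subset of $\Xcal$ obtained by fixing $j_t$ for all $t\notin T$. We identify it with $\prod_{t\in T}G_t$. The next estimate is essentially from~\cite{BNS92}; we include a proof of the form we need.

\begin{lemma}\label{lem:legendre}
If $f=\Leg_n$ and $\Bcal$ is a $T$-box with $|T|=m$, then $\disc(g|_\Bcal)\le3(8d)^m\,n^{-2^{-m-1}}$.
\end{lemma}

\begin{proof}
Let $b$ be the sum of the fixed indices, and put $\phi(a)=\chi(b+a_1+\cdots+a_m)$ on $\F_p^m$. By Lemma~\ref{lem:cube} and a linear change of variables,
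\[
\disc(\phi)^{2^m}\le\E_{h\in\F_p^m}\ \E_{u\in\F_p}\ \chi\Bigl(\prod_{\omega\in\bin^m}(u+\omega\cdot h)\Bigr).
\]
Except with probability at most $2^m/p$, no nonempty subset of the entries of $h$ sums to zero. In that case $0$ is a simple root of the product, so Lemma~\ref{lem:weil} applies. The right side is thus at most $2^{m+1}/\sqrt p$, and $\disc(\phi)\le2p^{-2^{-m-1}}$.

Changing the zero values of $\phi$ to $-1$ increases the discrepancy by at most $1/p$. The resulting function equals $g$ on $\Bcal\subseteq\F_p^m$. Since $m\ge2$, a cylinder intersection in $\Bcal$ is also one in $\F_p^m$. Restricting to $\Bcal$ therefore multiplies the bound by at most $(p/N)^m\le(8d)^m$. Finally, $p>n$.
\end{proof}

\section{Tight bound for the Legendre predicate}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Fix a protocol with a $(K,4)$-frame, and define the weighted collision count
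\[
\col(J)=\sum_{z\sim_Jz'}\min\{\mu_0(z),\mu_1(z')\}\sum_{v\in\Z_K^4}\nu^J_{0,z}(v)\,\nu^J_{1,z'}(v),
\]
where the outer sum is over ordered pairs, including those with $z=z'$. The first lemma below compares this count with the overlap. The second shows that it cannot correlate with a function of small discrepancy.

\begin{lemma}\label{lem:compare}
For every $J\in\Xcal$, we have $\ov(J)^2/(2K^{12})\le\col(J)\le K^8\ov(J)$.
\end{lemma}

\begin{lemma}\label{lem:hybrid}
We have $|\E_J[g(J)\col(J)]|\le K^8\sqrt{\disc(g)}$.
\end{lemma}

Their proofs are in Sections~\ref{sec:compare} and~\ref{sec:hybrid}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound uses masking by a random square, as in~\cite{FKN94,SESN22}. Choose a uniform nonzero square $u\in\F_p$ and uniform $r_1,\ldots,r_n\in\F_p$ subject to $\sum_ir_i=0$. There is no public message, and
\[
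Z_i^b=\begin{cases}r_i+u\cdot\ind[i=1]&\text{if }s=0,\\ r_i+u\cdot i\cdot b&\text{if }s=1.\end{cases}
\]
The messages are uniform subject to their sum, which is $u$ for $s=0$ and $u\sum_iix_i$ for $s=1$. These two sums have the same distribution if $\Leg_n(x)=0$, and disjoint supports otherwise. The size is $n\log p\le n\log(2n)$.

For the lower bound, we may assume $n\ge8$ by increasing $C$. Take a protocol of size $kn$ and put $K=\lfloor2^{2k}\rfloor$. By~\eqref{eq:noframe}, it has a $(K,4)$-frame. Let $D=\disc(g)$. We claim that
\begin{equation}\label{eq:mainineq}
K^{20}\bigl(\sqrt D+2\delta\bigr)\ge(1-\eta)^2/8.
\end{equation}
This is immediate if $D>1/2$. Otherwise $|\E g|\le D\le1/2$, since $\Xcal$ is itself a cylinder intersection. So $g=1$ on at least a quarter of $\Xcal$. By~\eqref{eq:gap} and the two lemmas,
\[
\frac{(1-\eta)^2}{8K^{12}}-2\delta K^8\ \le\ \E_J[g(J)\col(J)]\ \le\ K^8\sqrt D,
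\]
which gives~\eqref{eq:mainineq}.

Lemma~\ref{lem:legendre} with $m=d=4$ gives $\sqrt D=O(n^{-1/64})$. Hence
\[
2^{40k}\ge K^{20}=\Omega\left(\frac{(1-\eta)^2}{\delta+n^{-1/64}}\right),
\]
with an absolute implied constant. Taking logarithms finishes the proof.
\end{proof}

\subsection{Collisions and overlap}\label{sec:compare}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Fix $J$. For a class $c$ of $\sim_J$ and $v\in\Z_K^4$, define
\[
a(c,v)=\min_s\sum_{z\in c}\mu_s(z)\nu^J_{s,z}(v),\qquad \pi(c)=\sum_{z\in c}\bigl(\mu_0(z)+\mu_1(z)\bigr).
\]
Then $\sum_{c,v}a(c,v)=\ov(J)$ and $\sum_{c,v}\pi(c)=2K^4$.

For $z,z'\in c$, the term of $\col(J)$ indexed by $(z,z',v)$ is at most
\[
\min\bigl\{\mu_0(z)\nu^J_{0,z}(v),\ \mu_1(z')\nu^J_{1,z'}(v)\bigr\}\le a(c,v).
\]
Each class contains $K^8$ ordered pairs, which proves the upper bound.

For the lower bound, suppose $a(c,v)>0$. By averaging, there are $z,z'\in c$ such that both $\mu_0(z)\nu^J_{0,z}(v)$ and $\mu_1(z')\nu^J_{1,z'}(v)$ are at least $a(c,v)/K^4$. The term indexed by $(z,z',v)$ equals
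\[
\frac{\mu_0(z)\nu^J_{0,z}(v)\cdot\mu_1(z')\nu^J_{1,z'}(v)}{\max\{\mu_0(z),\mu_1(z')\}}\ \ge\ \frac{a(c,v)^2}{K^8\,\pi(c)}.
\]
Summing over these $(c,v)$ and applying Cauchy--Schwarz gives $\col(J)\ge\ov(J)^2/(K^8\cdot2K^4)$.
\end{proof}

\subsection{Hybrid transcripts}\label{sec:hybrid}

\begin{proof}[Proof of Lemma~\ref{lem:hybrid}]
Let $\alpha$ range over $\Z_K^2\times\{0\}^2$ and $\beta$ over $\{0\}^2\times\Z_K^2$. For every fixed $J$, the map
\[
(y,\alpha,\beta)\longmapsto(z,z')=(y+\alpha_J,\ y+\beta_J)
\]
is a bijection onto the ordered pairs with $z\sim_Jz'$. Indeed, the difference of $z$ and $z'$ on $J$ must be $\alpha-\beta$. This determines $\alpha$ and $\beta$, and then $y$.

Independently for all $s$ and $z$, sample $V^{s,z}\in\Z_K^I$ from $\nu_{s,z}$. Given these samples, $y,\alpha,\beta$, a vector $v\in\Z_K^4$, and a threshold $\tau>0$, let $\Ccal=\Ccal(y,\alpha,\beta,v,\tau)$ be the set of $J\in\Xcal$ satisfying
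\begin{gather}
\mu_0(y+\alpha_J)\ge\tau\quad\text{and}\quad\mu_1(y+\beta_J)\ge\tau,\label{eq:heavy}\\
V^{0,\,y+\alpha_J}_{j_t}=v_t\quad\text{and}\quad V^{1,\,y+\beta_J}_{j_t}=v_t\qquad\text{for all }t\in[4].\label{eq:match}
\end{gather}
For fixed $J$, the thresholds satisfying~\eqref{eq:heavy} form an interval of length $\min\{\mu_0(z),\mu_1(z')\}$. The probability of~\eqref{eq:match} over the samples is $\nu^J_{0,z}(v)\nu^J_{1,z'}(v)$. Therefore
\begin{equation}\label{eq:decompose}
\col(J)=\E_{\text{samples}}\ \sum_{\alpha,\beta,v}\ \sum_y\int_0^\infty\ind[J\in\Ccal(y,\alpha,\beta,v,\tau)]\,d\tau.
\end{equation}

The point $y+\alpha_J$ depends on $J$ only through $(j_1,j_2)$, and $y+\beta_J$ only through $(j_3,j_4)$. Each of the ten individual conditions in~\eqref{eq:heavy} and~\eqref{eq:match} thus involves at most three indices. So $\Ccal$ is a cylinder intersection.

Let $q_0=q_0(y,\alpha,\tau)$ and $q_1=q_1(y,\beta,\tau)$ be the probabilities over $J$ of the two conditions in~\eqref{eq:heavy}. These conditions involve disjoint sets of indices, so $\Ccal$ has density at most $q_0q_1$. It follows that
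\[
\bigl|\E_J[g(J)\ind_\Ccal(J)]\bigr|\le\min\{\disc(g),\,q_0q_1\}\le\sqrt{\disc(g)\,q_0q_1}\le\sqrt{\disc(g)}\cdot\frac{q_0+q_1}2.
\]
By~\eqref{eq:mass},
\[
\sum_y\int_0^\infty q_0\,d\tau=\E_J\sum_y\mu_0(y+\alpha_J)=1,
\]
and likewise for $q_1$. Each of the $K^8$ triples $(\alpha,\beta,v)$ in~\eqref{eq:decompose} therefore contributes at most $\sqrt{\disc(g)}$ to $|\E_J[g(J)\col(J)]|$.
\end{proof}

\section{Lower bounds with constant error}\label{sec:constant}

We now prove Theorem~\ref{thm:constant}. Throughout this section, $K\ge2$ and
\[
d=K^2,\qquad Q=K^d\ge16,\qquad L=Q^2,\qquad R=Q^5.
\]
A \emph{labeling} of a $T$-box $\Bcal$ is a map $\lambda\colon\Bcal\to\bin^R$ in which every output bit ignores $j_t$ for some $t\in T$. Different bits may ignore different indices. The next lemma says that a predicate with short messages correlates with a fixed function of some labeling.

\begin{lemma}\label{lem:tests}
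There are numbers $\varepsilon_K\to0$ and, for every $K\ge2$, functions $\Gamma_T\colon\bin^R\to[-1,1]$ indexed by $T\subseteq[d]$ with $|T|\ge2$, such that the following holds for all $n$ and $f$.

Suppose a protocol for $f$ with errors $\delta\le1/2$ and $\eta$ has a $(K,d)$-frame. Suppose also that $\gamma\in[0,1]$ satisfies
\begin{equation}\label{eq:pseudo}
\Bigl|\E_{J\in\Xcal}g(J)\Bigr|\le\gamma\qquad\text{and}\qquad\Bigl|\E_{J\in\Bcal}g(J)\,\Gamma_T(\lambda(J))\Bigr|\le\gamma
\end{equation}
for every such $T$, every $T$-box $\Bcal$, and every labeling $\lambda$ of $\Bcal$. Then
\[
1-\eta-2\delta\le\varepsilon_K+14\,Q^5\gamma^{1/d}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
In both parts we choose $K=K(n)\to\infty$ and $\gamma=\gamma(n)$ with $Q^5\gamma^{1/d}\to0$, and verify~\eqref{eq:pseudo} for every choice of disjoint sets $G_1,\ldots,G_d$ of size $N$. For large $n$, Lemma~\ref{lem:tests} then excludes a $(K,d)$-frame. By~\eqref{eq:noframe}, the size exceeds $\frac n2\log(K+1)$.

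\emph{Random predicates.} Take $K=\lfloor(\log n)^{1/5}\rfloor$ and $\gamma=n^{-1/4}$. Then $R=n^{o(1)}$, $N=n^{1-o(1)}$, and
\[
\log\bigl(Q^5\gamma^{1/d}\bigr)\le5K^2\log K-K^3/4\longrightarrow-\infty.
\]
Fix the groups, a $T$-box with $|T|=m$, and a labeling. For uniformly random $f$, the values of $g$ on the box are $N^m$ independent uniform signs. By Hoeffding's inequality, the second condition in~\eqref{eq:pseudo} fails with probability at most
\[
2\exp(-\gamma^2N^m/2)=\exp\bigl(-N^{m-1}n^{1/2-o(1)}\bigr).
\]
The same estimate, with $m=d$, applies to the first condition.

There are at most $(d+1)^n$ choices of groups, at most $(n+1)^d$ boxes for each choice, and at most $(m2^{N^{m-1}})^R$ labelings of each $m$-dimensional box. Since $m\ge2$, the product of these numbers is at most $\exp(N^{m-1}n^{o(1)})$, uniformly in $m$. The functions $\Gamma_T$ do not depend on $f$. A union bound thus shows that~\eqref{eq:pseudo} holds for all choices of groups, except with probability $\exp(-n^{3/2-o(1)})\le2^{-n}$. Finally, $\frac n2\log(K+1)\ge\frac n{10}\log\log n$.

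\emph{The Legendre predicate.} Take $K=\lfloor(\log\log n)^{1/3}\rfloor$. Each of the at most $2^R$ fibers of a labeling is a cylinder intersection. By Lemma~\ref{lem:legendre}, condition~\eqref{eq:pseudo} holds with
\[
\gamma=2^R\cdot3(8d)^d\,n^{-2^{-d-1}}.
\]
Since $K^2\log K=o(\log\log n)$, both $R$ and $2^d$ are $(\log n)^{o(1)}$. Hence $\log\gamma\le-(\log n)^{1-o(1)}$, and $Q^5\gamma^{1/d}\to0$. Finally, $\frac n2\log(K+1)\ge\frac n6\log\log\log n$.
\end{proof}

It remains to prove Lemma~\ref{lem:tests}. Fix a protocol and a $(K,d)$-frame.

\subsection{Approximating the overlap from short records}

For $\Delta\in\Z_K^d$, let $\zer(\Delta)=\{t:\Delta_t=0\}$. For $T\subseteq[d]$, define
\[
\Dcal_T=\{\Delta\in\Z_K^d:\ \zer(\Delta)\subseteq T,\ |\zer(\Delta)|\ge2\},\qquad\Dcal=\Dcal_{[d]}.
\]
The fraction of $\Z_K^d$ outside $\Dcal$ is
\[
\rho=(1-1/K)^d+K(1-1/K)^{d-1}\le(K+1)e^{1-K}.
\]

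\paragraph{Sampling.}
For every $(s,z)$, draw $L$ independent samples from $\nu_{s,z}$, and let $\hat\nu_{s,z}$ be their empirical distribution. For each $J$, a variance bound and Cauchy--Schwarz give
\[
\E\bigl\|\hat\nu^J_{s,z}-\nu^J_{s,z}\bigr\|_1\le\sum_v\sqrt{\nu^J_{s,z}(v)/L}\le\sqrt{Q/L}=Q^{-1/2}.
\]
Define
\[
\Phi(y,J)=\sum_v\min_s\sum_{\Delta\in\Dcal}\mu_s(y+\Delta_J)\,\hat\nu^J_{s,y+\Delta_J}(v).
\]
Compare this with~\eqref{eq:overlap}. Using~\eqref{eq:mass} and $|\min_sa_s-\min_sb_s|\le\sum_s|a_s-b_s|$, we get
\[
\Bigl|\ov(J)-\frac1Q\sum_y\Phi(y,J)\Bigr|\le2\rho+\sum_{s,z}\mu_s(z)\bigl\|\hat\nu^J_{s,z}-\nu^J_{s,z}\bigr\|_1.
\]
We can therefore fix the samples, for the rest of the section, so that
\begin{equation}\label{eq:sampling}
\E_J\Bigl|\ov(J)-\frac1Q\sum_y\Phi(y,J)\Bigr|\le2\rho+2Q^{-1/2}.
\end{equation}

\paragraph{Rounding.}
Given $y\in\Ucal$, a scale $\tau>0$, and $J\in\Xcal$, we associate a \emph{record} with each $(s,\Delta)\in\bin\times\Dcal$. It consists of
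\begin{itemize}
\item the \emph{level} $\ell_{s,\Delta}=\min\{\lfloor L\mu_s(y+\Delta_J)/\tau\rfloor,\ 2L\}$;
\item the symbols in positions $j_1,\ldots,j_d$ of each of the $L$ samples for $(s,y+\Delta_J)$.
\end{itemize}
Encode each level and each symbol separately in binary. As $d\lceil\log K\rceil\le Q$, a record takes at most $2LQ$ bits. All records together take at most $4LQ^2\le R$ bits.

Let $\theta_{s,\Delta}$ be the empirical distribution of the $L$ vectors in the record. For $T\subseteq[d]$, define
\begin{equation}\label{eq:F}
F_T=\ind\Bigl[L\le\max_{s,\ \Delta\in\Dcal_T}\ell_{s,\Delta}<2L\Bigr]\cdot\sum_{v\in\Z_K^d}\min_s\sum_{\Delta\in\Dcal_T}\frac{\ell_{s,\Delta}}L\,\theta_{s,\Delta}(v),
\end{equation}
where an empty maximum is zero. This is a function of the records with $\Delta\in\Dcal_T$, and the function itself depends only on $K$ and $T$. It takes values in $[0,2Q]$. We write $F_T(y,\tau,J)$ for its value on the records of $(y,\tau,J)$. In the variable $\tau$, it is a step function with bounded support.

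\begin{lemma}\label{lem:approx}
Let $A(J)=\dfrac1{Q\ln2}\displaystyle\sum_y\int_0^\infty F_{[d]}(y,\tau,J)\,d\tau$. Then $\E_J|\ov(J)-A(J)|\le2\rho+3Q^{-1/2}$.
\end{lemma}

\begin{proof}
Put $M=M(y,J)=\max_{s,\,\Delta\in\Dcal}\mu_s(y+\Delta_J)$. By~\eqref{eq:mass},
\begin{equation}\label{eq:M}
\sum_yM(y,J)\le2Q.
\end{equation}
Fix $y$ and $J$. For $T=[d]$, the indicator in~\eqref{eq:F} is one exactly when $M/2<\tau\le M$. At these scales no level is truncated, so each $\ell_{s,\Delta}/L$ is within $1/L$ of $\mu_s(y+\Delta_J)/\tau$. There are at most $2Q$ records, and hence
\[
\bigl|F_{[d]}(y,\tau,J)-\Phi(y,J)/\tau\bigr|\le2Q/L.
\]
Integrating over $(M/2,M]$ gives
\[
\Bigl|\int_0^\infty F_{[d]}(y,\tau,J)\,d\tau-\Phi(y,J)\ln2\Bigr|\le QM/L.
\]
This also holds when $M=0$, since both terms then vanish. By~\eqref{eq:M}, $A(J)$ differs from $Q^{-1}\sum_y\Phi(y,J)$ by at most $2Q/(L\ln2)\le Q^{-1/2}$. Now apply~\eqref{eq:sampling}.
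\end{proof}

\subsection{Summing over the hybrids}

In Section~\ref{sec:hybrid}, we bounded the density of a cylinder intersection using two independent events. Here the following inequality plays that role.

\begin{lemma}[Loomis--Whitney~\cite{LW49}]\label{lem:LW}
Let $E_1,\ldots,E_m$ be subsets of a product of $m\ge2$ finite sets, such that membership in $E_t$ ignores coordinate $t$. Under the uniform distribution, $\Pr[\bigcap_tE_t]^{m-1}\le\prod_t\Pr[E_t]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
Define
\[
H_T=\sum_{S\subseteq T}(-1)^{|T\setminus S|}F_S,\qquad\text{so that}\qquad F_{[d]}=\sum_{T\subseteq[d]}H_T.
\]
We have $H_T=0$ for $|T|\le1$, and $|H_T|\le2^d\cdot2Q\le2Q^2$ in general. Moreover, $H_T$ reads only the records with $\Delta\in\Dcal_T$. Let $\Gamma_T$ be $H_T/(2Q^2)$, viewed as a function of the encoding of these records, padded with zeros to $R$ bits. Set it to zero on invalid encodings. It depends only on $K$ and $T$.

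Fix $y$, $\tau$, a set $T$ of size $m\ge2$, and a $T$-box $\Bcal$. We bound $|\E_{J\in\Bcal}[gH_T]|$ in two ways.

\emph{The records form a labeling.} Let $\Delta\in\Dcal_T$. The point $y+\Delta_J$ ignores $j_t$ for all $t\in\zer(\Delta)$, and hence so does the level. The symbol in position $j_{t'}$ of a sample ignores $j_t$ for all $t\in\zer(\Delta)\setminus\{t'\}$, which is a nonempty subset of $T$. The encoding of these records is therefore a labeling of $\Bcal$, and~\eqref{eq:pseudo} gives
\begin{equation}\label{eq:first}
\Bigl|\E_{J\in\Bcal}[gH_T]\Bigr|\le2Q^2\gamma.
\end{equation}

\emph{The support is small.} For $t\in T$, let $E_t$ be the set of $J\in\Bcal$ for which some record with $\Delta_t=0$ has positive level. Membership in $E_t$ ignores $j_t$.

Suppose $J\notin E_t$, and let $S\subseteq T\setminus\{t\}$. Every $\Delta\in\Dcal_{S\cup\{t\}}\setminus\Dcal_S$ has $\Delta_t=0$, so its two records have level zero. Such records affect neither factor in~\eqref{eq:F}. Thus $F_{S\cup\{t\}}=F_S$ at $J$, and the terms of $H_T$ cancel in pairs.

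It follows that $H_T$ is supported on $\bigcap_{t\in T}E_t$. Let $q=q(y,\tau,\Bcal)$ be the fraction of $J\in\Bcal$ for which some record has positive level. Each $E_t$ has density at most $q$, so Lemma~\ref{lem:LW} gives
\begin{equation}\label{eq:second}
\Bigl|\E_{J\in\Bcal}[gH_T]\Bigr|\le2Q^2q^{m/(m-1)}.
\end{equation}

\emph{Combining the bounds.} The geometric mean of~\eqref{eq:first} and~\eqref{eq:second}, with weights $1/m$ and $(m-1)/m$, is
\[
\Bigl|\E_{J\in\Bcal}[gH_T]\Bigr|\le2Q^2\gamma^{1/m}q\le2Q^2\gamma^{1/d}q.
\]
Some record has positive level exactly when $\tau\le L\cdot M(y,J)$. Averaging over the $T$-boxes, which partition $\Xcal$, and using~\eqref{eq:M}, we obtain
\[
\sum_y\int_0^\infty\E_\Bcal\,q(y,\tau,\Bcal)\,d\tau=L\,\E_J\sum_yM(y,J)\le2QL.
\]
There are at most $2^d\le Q$ sets $T$. Therefore
\[
\bigl|\E_J[g(J)A(J)]\bigr|\le\frac1{Q\ln2}\cdot Q\cdot2Q^2\gamma^{1/d}\cdot2QL\le6Q^5\gamma^{1/d}.
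\]
By Lemma~\ref{lem:approx},
\[
\E_J[g(J)\ov(J)]\le2\rho+3Q^{-1/2}+6Q^5\gamma^{1/d}.
\]
On the other hand,~\eqref{eq:gap}, $|\E g|\le\gamma$, and $\delta\le1/2$ imply
\[
\E_J[g(J)\ov(J)]\ge\frac{1+\E g}2(1-\eta)-\frac{1-\E g}2\cdot2\delta\ge\frac{1-\eta-2\delta}2-\gamma.
\]
The lemma follows with $\varepsilon_K=4\rho+6Q^{-1/2}$, which tends to zero as $K\to\infty$.
\end{proof}

\section{Constant-size messages for three groups}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let the groups be $G_1,G_2,G_3$, and identify each $J\in G_1\times G_2\times G_3$ with its set of three entries. Choose independent uniform signs $a_1,\ldots,a_n\in\{-1,1\}$, and put
\[
w(J)=(1-f(e_J))\prod_{i\in J}a_i,\qquad\sigma_t=\prod_{i\in G_t}a_i.
\]
Choose $r_1,r_2,r_3\in\Z_8$ uniformly subject to $r_1+r_2+r_3\equiv4s-\sum_{J'}w(J')\pmod 8$. For $i\in G_t$, define
\[
Z_i^0=a_i,\qquad Z_i^1=\Bigl(\sigma_1\sigma_t,\ \ r_t+\sum_{J'\ni i}w(J')\bmod8\Bigr).
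\]
Each message fits in four bits.

Consider the input $e_J$. The signs in the view reveal exactly the $a_i$ with $i\notin J$ and the products $a_{j_1}a_{j_2}$ and $a_{j_1}a_{j_3}$. Their distribution does not depend on $s$. They leave two equally likely values of $(a_i)_{i\in[n]}$, which differ by negating all three signs in $J$. The three residues in the view are uniform subject to their sum, which is
\[
4s+\sum_{J'}\bigl(|J\cap J'|-1\bigr)\,w(J')\pmod8.
\]
The terms with $|J\cap J'|=1$ vanish. Those with $|J\cap J'|\in\{0,2\}$ are unchanged by negating the signs in $J$, so the referee knows them. The only further information in the view is thus $4s+2w(J)\bmod8$.

If $f(e_J)=1$, this value is $4s$, which reveals the secret. If $f(e_J)=0$, then $w(J)$ is a uniform sign given the signs in the view, so the value is uniform on $\{2,6\}$ for both secrets.
\end{proof}

\end{document}
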